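\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\diff}{{\rm d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PBW}{PBW}

\begin{document}

\title[Poisson complete intersections and PBW]{Poisson complete intersections and the Poincar\'e-Birkhoff-Witt theorem}
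\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambre, Ospel and Vanhaecke proved the Poincar\'e-Birkhoff-Witt (PBW) theorem for integral Poisson hypersurfaces of smooth Poisson varieties. We prove it for all hypersurfaces, reduced or not, and for all local complete intersections of embedding codimension $c$ whose singular locus has codimension at least $c$. The bracket need not extend to the ambient space. For every $c\geqslant10$ we show that this bound is optimal, by constructing a normal counterexample whose singular locus has codimension $c-1$. We also give a four-dimensional counterexample over any field, which refutes two later claims that the PBW theorem holds for all Poisson algebras. In characteristic zero we show that the kernel of the PBW map always consists of nilpotent elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

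\section{Introduction}

The representations of a Poisson algebra $\cB$ are the modules over an associative algebra $U(\cB)$, its Poisson enveloping algebra. This algebra is filtered, and there is a natural surjection
\[
\PBW_\cB:\Sym_\cB\Omega(\cB)\longrightarrow\Gr U(\cB),
\]
where $\Omega(\cB)$ is the module of K\"ahler differentials. One says that $\cB$ \emph{satisfies the PBW theorem} when this map is bijective. Geometrically, $U(\cB)$ is then a quantization of the tangent scheme $TM:=\Spec\Sym_\cB\Omega(\cB)$ of $M:=\Spec\cB$.

Rinehart's theorem \cite{Rin}, applied to the Lie-Rinehart algebra $(\cB,\Omega(\cB))$ of \cite{Hue}, settles the case where $\Omega(\cB)$ is projective. Lambre, Ospel and Vanhaecke \cite[Theorem 1.1]{LOV} proved the PBW theorem for $\cB=\cA/I$ when $\cA$ is a smooth Poisson algebra, $I$ is a principal Poisson ideal and $\cB$ is a domain. They noted that they knew of no Poisson algebra for which it fails. Later, Bavula \cite[Theorem 3.5]{Bav} and Lamkin \cite{Lam} stated that it holds for every Poisson algebra over a field (of characteristic zero, in \cite{Lam}).

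These two statements are not correct. We show in Proposition \ref{prop:small} that, over any field $\bbF$, the PBW theorem fails for
\[
\bbF[x,y,z]/(x,y,z)^2,\qquad \{x,y\}=y,\quad\{x,z\}=\{y,z\}=0.
\]
We know of no earlier counterexample. Khoroshkin \cite{Kho} showed that the Poisson operad lacks a different, functorial PBW property, in which the comparison is with the algebra where both operations are zero.

The question is therefore which singularities are allowed. Our main result is the following extension of the theorem of \cite{LOV}.

\begin{thm}\label{thm:main}
A Poisson algebra $\cB$ over a commutative ring $R$ satisfies the PBW theorem in each of the following cases.
\begin{enumerate}
\item[(a)] As a commutative algebra, $\cB=\cA/I$, where $\Omega(\cA)$ is projective, $I$ is locally principal, and either $\cA$ is normal or $\cB$ is reduced.
\item[(b)] $R$ is a field, $M=\Spec\cB$ is a local complete intersection of finite type and of pure dimension $d$, and $\dim TM\leqslant 2d$.
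\end{enumerate}
The inequality in (b) holds if $M$ has embedding codimension at most $c$ and its singular locus has codimension at least $c$.
\end{thm}

No Poisson structure on an ambient space is required. Over a field, (a) covers every hypersurface of a smooth affine variety. Part (b) covers, for instance, all normal complete intersections of codimension two, and all complex local complete intersections with log canonical singularities. Our second result says that the bounds in (b) cannot be improved by one.

\begin{thm}\label{thm:sharp}
Let $\bbF$ be a field of characteristic zero and let $c\geqslant10$. There is a Poisson algebra $\cB$ of finite type over $\bbF$ which does not satisfy the PBW theorem, such that $M=\Spec\cB$ is an irreducible normal local complete intersection of embedding codimension $c$, with singular locus of codimension $c-1$ and with $\dim TM=2\dim M+1$.
\end{thm}

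We do not know whether the bound on the singular locus is also optimal for $2\leqslant c\leqslant9$. For arbitrary singularities, we prove the following.

\begin{thm}\label{thm:zero}
Let $\cB$ be a Poisson algebra over a ring $R$ which contains $\bbQ$.
\begin{enumerate}
\item[(a)] The kernel of $\PBW_\cB$ consists of nilpotent elements. In particular, $\cB$ satisfies the PBW theorem if $TM$ is reduced.
\item[(b)] If there are finitely many derivations $D_i,D_i'$ of $\cB$ such that $\{a,b\}=\sum_iD_i(a)D'_i(b)$ for all $a,b\in\cB$, then $\cB$ satisfies the PBW theorem.
\end{enumerate}
\end{thm}

Several ingredients come from earlier work. The smash product description of $U(\cB)$ is a variant of those in \cite{Hue,LOV}. The idea of deducing a PBW theorem from the vanishing of an invariant of the underlying module is due to Higgins \cite{Hig}, for Lie algebras over rings. Symmetric algebras which are complete intersections were studied by Avramov \cite{Avr} and Huneke \cite{Hun}, and Huneke's work is applied to Poisson algebras in \cite{Bav}. The proof of Theorem \ref{thm:zero}(b) uses a recursion of Laurent-Gengoux, Sti\'enon and Xu \cite{LSX}. The counterexamples are in the spirit of Mathieu's non-quantizable Poisson algebras \cite{Mat}.

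Section \ref{sec:env} presents $U(\cB)$ as a quotient of a smash product algebra. In Section \ref{sec:PBW} we derive a criterion from this presentation and prove Theorems \ref{thm:main} and \ref{thm:zero}. Section \ref{sec:counter} contains the counterexamples.

\smallskip
Algebras are unital, and derivations and differentials are taken over the base ring $R$. A ring is \emph{normal} if its localizations at primes are integrally closed domains. For a scheme $M$ of pure dimension $d$ over a field, the \emph{singular locus} is the non-smooth locus, and the \emph{embedding codimension} is the least $c$ such that all fibers of $TM\to M$ have dimension at most $d+c$.

\section{Poisson enveloping algebras}\label{sec:env}

\subsection{The enveloping algebra and the PBW map}
Let $\cB$ be a Poisson algebra. Its enveloping algebra $U(\cB)$ is the universal associative algebra which receives an algebra morphism from $\cB$ (omitted from the notation) and a linear map $\beta:\cB\to U(\cB)$, subject to
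\begin{equation}\label{eq:rel}
\begin{gathered}
{}[\beta(a),\beta(b)]=\beta(\{a,b\}),\qquad[\beta(a),b]=\{a,b\},\\
\beta(ab)=a\beta(b)+b\beta(a).
\end{gathered}
\end{equation}
Let $U_k(\cB)$ be the $\cB$-module spanned by the products of at most $k$ elements of $\beta(\cB)$. The map $\PBW_\cB$ sends $b\,\diff a_1\cdots\diff a_k$ to the class of $b\beta(a_1)\cdots\beta(a_k)$ in $U_k(\cB)/U_{k-1}(\cB)$.

\subsection{The enveloping algebra as a quotient of a smash product algebra}\label{par:smash}
Let $\ff$ be a Lie algebra, free as an $R$-module, which acts by derivations on a commutative algebra $\cB$. Let $V:=\cB\#U_{Lie}(\ff)$ be the smash product algebra. It is $\cB\otimes_R U_{Lie}(\ff)$ as a module, and $[\xi,b]=\xi(b)$ for $\xi\in\ff$ and $b\in\cB$. The filtration of $U_{Lie}(\ff)$ induces a filtration $(V_k)$ of $V$. Put $F:=\cB\otimes_R\ff\subset V_1$. By the classical PBW theorem, $\Gr V=S:=\Sym_\cB F$.

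We call a $\cB$-submodule $N\subset F$ \emph{admissible} if $[N,\cB]=0$ and $[\ff,N]\subset N$. In that case we put
\[
J:=VN,\qquad J_0:=0,\qquad J_k:=V_{k-1}N\subset V_k\quad(k\geqslant1).
\]
We have $[F,N]\subset N$, and induction on $k$ gives
\begin{equation}\label{eq:comm}
[N,V_k]\subset J_k.
\end{equation}
In particular, $J$ is a two-sided ideal.

Now let $\cB$ be a Poisson algebra. Take for $\ff$ the free Lie algebra on the set $\cB$, which is a free $R$-module. It comes with a surjective Lie morphism $\xi\mapsto\bar\xi$ onto $\cB$, and we let it act by $\xi(b):=\{\bar\xi,b\}$. Let $N$ be the kernel of the surjection
\[
\pi:F\to\Omega(\cB),\qquad b\xi\mapsto b\,\diff\bar\xi.
\]

\begin{prop}\label{prop:smash}
The submodule $N$ is admissible, and $U(\cB)\simeq V/J$ as filtered algebras. The PBW map is the natural map $\Sym_\cB(F/N)\to\Gr(V/J)$.
\end{prop}
\begin{proof}
Let $e=\sum b_i\xi_i\in F$. Then $[e,b]=\sum b_i\{\bar\xi_i,b\}$ is the contraction of $\pi(e)$ with the derivation $\{\cdot,b\}$. Also, $\pi([\xi,e])$ is the Lie derivative of $\pi(e)$ along $\{\bar\xi,\cdot\}$. Both vanish when $e\in N$, so $N$ is admissible.

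The assignment $\xi\mapsto\beta(\bar\xi)$ defines an algebra morphism $V\to U(\cB)$ which maps $V_k$ onto $U_k(\cB)$. Since $\beta$ is a derivation, its restriction to $F$ factors through $\pi$, so it kills $J$. Conversely, the class of $\xi$ in $F/N\simeq\Omega(\cB)$ depends only on $\bar\xi$. The resulting map $\cB\to V/J$, $\bar\xi\mapsto\xi$, satisfies \eqref{eq:rel}, and this gives the inverse morphism. The last assertion is clear on generators.
\end{proof}

\section{The Poincar\'e-Birkhoff-Witt theorem}\label{sec:PBW}

\subsection{A criterion}
Let $L$ be a module over a commutative ring $\cB$. Write $L=F/N$ with $F$ projective, and put $S:=\Sym_\cB F$. Consider the Koszul complex
\[
\cdots\longrightarrow S\otimes_\cB\wedge^2N\longrightarrow S\otimes_\cB N\stackrel{m}\longrightarrow S,
\]
where $m$ is multiplication, and denote its first homology by $\cH(L)$. Thus $\cH(L)$ is $\ker m$ modulo the span of the elements $sn'\otimes n-sn\otimes n'$.

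\begin{lem}\label{lem:H}
Up to isomorphism, $\cH(L)$ does not depend on the presentation of $L$. It commutes with localization, and it vanishes if $L$ is projective.
\end{lem}
\begin{proof}
Let $\pi:F\to L$ and $\pi':F'\to L$ be surjections from projective modules. By symmetry, it suffices to compare $\pi$ with $(\pi,\pi'):F\oplus F'\to L$. Choose $\theta:F'\to F$ with $\pi\theta=\pi'$. The automorphism $(e,e')\mapsto(e+\theta e',e')$ carries the kernel of $(\pi,\pi')$ onto $N\oplus F'$. The complex of $N\oplus F'\subset F\oplus F'$ is the tensor product of the complex of $N\subset F$ with $\Sym F'\otimes\wedge F'$. As $F'$ is projective, the second factor is homotopy equivalent to $\cB$. This proves the first assertion. The second is clear, and for the third we take $N=0$.
\end{proof}

We return to an admissible submodule $N\subset F\subset V$, as in Section \ref{par:smash}. For $k\geqslant1$, the product of $V$ induces a surjection
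\[
\mu_k:S^{k-1}\otimes_\cB N\longrightarrow J_k/J_{k-1}.
\]
Its composition with $J_k/J_{k-1}\to V_k/V_{k-1}=S^k$ is $m$.

\begin{prop}\label{prop:crit}
Suppose that every $\mu_k$ vanishes on the kernel of $m$. Then $\Sym_\cB(F/N)\to\Gr(V/J)$ is an isomorphism. The hypothesis holds if $\cH(F/N)=0$.
\end{prop}
\begin{proof}
The hypothesis says that $J_k/J_{k-1}\to S^k$ is injective, that is, $J_k\cap V_{k-1}=J_{k-1}$ for all $k$. By descending induction, $J_\ell\cap V_k=J_k$ for all $\ell\geqslant k$. Hence $J\cap V_k=J_k$, and
\[
\Gr^k(V/J)=V_k/(V_{k-1}+J_k)=S^k/S^{k-1}N=\Sym^k_\cB(F/N).
\]
If $s\in S^{k-2}$ is the class of $v\in V_{k-2}$, then $\mu_k(sn'\otimes n-sn\otimes n')$ is the class of $v[n',n]$. This element lies in $V_{k-2}N=J_{k-1}$, which proves the last assertion.
\end{proof}

Together with Proposition \ref{prop:smash}, this shows that \emph{if $\cH(\Omega(\cB))=0$, then every Poisson bracket on $\cB$ satisfies the PBW theorem}. The condition is local and involves only the commutative algebra $\cB$.

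\subsection{The PBW theorem for hypersurfaces}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We show that $\cH(\Omega(\cB))=0$. After localizing, we may assume that $\cA$ is local and that $I=(f)$. Projective modules over local rings are free, so $\Omega(\cA)$ has a basis $(y_i)$. The conormal sequence gives $\Omega(\cB)=F/N$ with $F=\cB\otimes_\cA\Omega(\cA)$ and $N=\cB\,\diff f$. Here $S$ is the polynomial ring over $\cB$ in the $y_i$.

Write $\diff f=\sum f_iy_i$. Every element of $S\otimes_\cB N$ has the form $s\otimes\diff f$, with $s=\sum s_\alpha y^\alpha$. We claim that $s\,\diff f=0$ implies $s_\alpha f_i=0$ in $\cB$ for all $\alpha$ and $i$. Then $s\otimes\diff f=0$, so $m$ is injective and we are done.

Suppose that $\cB$ is reduced. Modulo any prime of $\cB$, one of the polynomials $s$ and $\diff f$ vanishes. So $s_\alpha f_i$ lies in every prime, and is zero.

Suppose that $\cA$ is normal. We may assume that $f\neq0$. Lift the $s_\alpha$ to $\cA$, and let $v$ be a valuation of the fraction field of $\cA$ which is non-negative on $\cA$. All coefficients of $s\,\diff f$ are divisible by $f$, so Gauss's lemma gives
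\[
\min_\alpha v(s_\alpha)+\min_iv(f_i)\geqslant v(f).
\]
Since $\cA$ is the intersection of the valuation rings which contain it, $s_\alpha f_i\in f\cA$.
\end{proof}

\begin{example}
For any $P\in\bbF[x,y,z]$, every Poisson bracket on $\bbF[x,y,z]/(P)$ satisfies the PBW theorem. For Nambu-Poisson brackets, \cite{LOV} treats the cases where $P$ is irreducible and where $P=xyz$.
\end{example}

\subsection{The PBW theorem for local complete intersections}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Again we show that $\cH(\Omega(\cB))=0$. Replacing $M$ by the members of an affine open cover, we may assume that $\cB=\cA/(f_1,\dots,f_r)$, where $\Spec\cA$ is open in an affine space of dimension $d+r$. Then $\Omega(\cB)=F/N$, where $F$ is free of rank $d+r$ and $N$ is generated by the $\diff f_j$.

The polynomial ring $S=\Sym_\cB F$ is Cohen-Macaulay of pure dimension $2d+r$. Its quotient $S/(\diff f_1,\dots,\diff f_r)$ is the algebra of functions on $TM$, so it has dimension at most $2d$. The $r$ elements $\diff f_j$ therefore generate an ideal of height $r$, and their Koszul complex is acyclic.

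An element of $\ker m$ can be written as $\sum s_j\otimes\diff f_j$ with $\sum s_j\diff f_j=0$. By acyclicity, $s_j=\sum_is_{ij}\diff f_i$ for an alternating matrix $(s_{ij})$ over $S$. Our element is then
\[
\sum_{i<j}\big(s_{ij}\diff f_i\otimes\diff f_j-s_{ij}\diff f_j\otimes\diff f_i\big),
\]
which is zero in $\cH(\Omega(\cB))$.

It remains to prove the last sentence of the theorem. The part of $TM$ over the smooth locus has dimension at most $2d$. The part over the singular locus has dimension at most $(d-c)+(d+c)=2d$.
\end{proof}

\begin{example}
The theorem applies to a complete intersection with isolated singularities whose codimension does not exceed its dimension. Take for example the cone in $\bbF^4$ over a smooth intersection of two quadrics, with its Jacobian bracket. The tangent space at the vertex is a second irreducible component of $TM$. So $\Sym_\cB\Omega(\cB)$ has torsion, and the result does not follow by restricting to the smooth locus.
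\end{example}

\begin{example}
By \cite[Theorem 1.3]{EM}, a normal complex local complete intersection has log canonical singularities if and only if all its jet schemes are equidimensional. The first jet scheme is $TM$, so in this case $\dim TM=2\dim M$, and every Poisson bracket on $M$ satisfies the PBW theorem. This includes the nilpotent cones of complex reductive Lie algebras.
\end{example}

\subsection{The PBW theorem in characteristic zero}
We use the notation of Proposition \ref{prop:smash}.

\begin{proof}[Proof of Theorem \ref{thm:zero}(a)]
Let $\mathfrak P$ be a minimal prime of $\Sym_\cB\Omega(\cB)$. We must show that it contains $\ker\PBW_\cB$. Each derivation of $\cB$ extends to $\Sym_\cB\Omega(\cB)$ as a Lie derivative, and the minimal primes of a commutative $\bbQ$-algebra are stable under all derivations (see \cite[3.3.2]{Dix}). Hence $\mathfrak p:=\mathfrak P\cap\cB$ is stable under $\ff$, and $\ff$ acts on the fraction field $E$ of $\cB/\mathfrak p$.

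Let $V':=E\#U_{Lie}(\ff)$, and let $N'\subset E\otimes_R\ff$ be the $E$-span of the image of $N$. For $n\in N$, the derivation $[n,\cdot]$ of $E$ vanishes on $\cB/\mathfrak p$, hence on $E$. Also $[\xi,\lambda n]=\xi(\lambda)n+\lambda[\xi,n]$ for $\lambda\in E$. So $N'$ is admissible. Since $E$ is a field, Lemma \ref{lem:H} and Proposition \ref{prop:crit} give
\[
\Gr(V'/V'N')\simeq E\otimes_\cB\Sym_\cB\Omega(\cB).
\]
The filtered morphism $V/J\to V'/V'N'$ now shows that $\ker\PBW_\cB$ maps to zero in $E\otimes_\cB\Sym_\cB\Omega(\cB)$. The map from $\Sym_\cB\Omega(\cB)$ to the residue field of $\mathfrak P$ factors through this algebra, so $\ker\PBW_\cB\subset\mathfrak P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}(b)]
For $\omega,\omega'\in\Omega(\cB)$, put $\nabla_\omega\omega':=\sum_i\omega(D_i)\,\mathcal L_{D'_i}\omega'$, where $\mathcal L$ denotes the Lie derivative. We lift $\nabla$ to $F$. Choose lifts on pairs of basis elements, and extend them by the rules
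\[
\nabla_{be}=b\nabla_e,\qquad\nabla_e(be')=b\nabla_ee'+[e,b]e'.
\]
The hypothesis on the bracket says that the original $\nabla$ obeys the same rules. Hence $\pi(\nabla_ee')=\nabla_{\pi(e)}\pi(e')$, and so $\nabla_NF\subset N$ and $\nabla_FN\subset N$. We extend each $\nabla_e$ to a derivation of $S$, acting on $\cB$ as $[e,\cdot]$.

Following \cite{LSX}, define left $\cB$-linear maps $\sigma:S^k\to V_k$ by $\sigma(1):=1$ and
\begin{equation}\label{eq:sigma}
\sigma(e_1\cdots e_k):=\frac1k\sum_{i=1}^k\big(e_i\,\sigma(\hat e_i)-\sigma(\nabla_{e_i}\hat e_i)\big),\qquad\hat e_i:=\prod_{j\neq i}e_j.
\end{equation}
The right-hand side is $\cB$-multilinear: when $e_j$ is multiplied by $b$, the two extra terms $[e_i,b]\sigma(\hat e_i)$ cancel for each $i\neq j$. By induction, $\sigma(s)$ has class $s$ in $V_k/V_{k-1}$.

We claim that, for $e_1,\dots,e_{k-1}\in F$ and $n\in N$,
\[
\sigma(e_1\cdots e_{k-1}n)\equiv e_1\cdots e_{k-1}n\pmod{J_{k-1}},
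\]
where the product on the right is taken in $V$. This is clear for $k=1$. For $k>1$, apply \eqref{eq:sigma} with $e_k=n$. Every $\nabla_{e_i}\hat e_i$ lies in $S^{k-2}N$, so its image under $\sigma$ lies in $J_{k-1}$ by induction. Every $e_i\sigma(\hat e_i)$ is congruent to $e_1\cdots e_{k-1}n$ modulo $J_{k-1}$, by induction if $i<k$ and by \eqref{eq:comm} if $i=k$. This proves the claim.

The claim says that $\mu_k$ factors through $m$, so Proposition \ref{prop:crit} applies.
\end{proof}

\begin{example}
Part (b) applies whenever the bracket comes from a classical $r$-matrix through an action of a Lie algebra on $\cB$. This covers log-canonical brackets on affine toric varieties, and the standard quadratic bracket on the varieties of matrices of bounded rank.
\end{example}

\section{Poisson algebras which do not satisfy the PBW theorem}\label{sec:counter}

In both examples there are elements $x,y,z\in\cB$, and we write $X,Y,Z$ for $\beta(x),\beta(y),\beta(z)$.

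\subsection{A four-dimensional Poisson algebra}
Let $R$ be a non-zero ring. Equip $R[x,y,z]$ with the Lie-Poisson bracket given by $\{x,y\}=y$ and $\{x,z\}=\{y,z\}=0$. Then $(x,y,z)^2$ is a Poisson ideal.

\begin{prop}\label{prop:small}
Let $\cB:=R[x,y,z]/(x,y,z)^2$. Then $z\,\diff y\neq0$ in $\Omega(\cB)$, but $z\beta(y)=0$ in $U(\cB)$. In particular, $\cB$ does not satisfy the PBW theorem.
\end{prop}
\begin{proof}
To a polynomial one-form $\omega$, associate the value at the origin of the two-form $\diff\omega$. This map kills $f\omega$ and $g\,\diff f$ for all $f\in(x,y,z)^2$ and all $g$, so it is defined on $\Omega(\cB)$. It sends $z\,\diff y$ to $\diff z\wedge\diff y\neq0$.

In $U(\cB)$, the element $Z$ is central and $XY=Y(X+1)$. Applying $\beta$ to $x^2=xy=xz=yz=0$ gives
\[
2xX=0,\qquad xY=-yX,\qquad xZ=-zX,\qquad yZ=-zY.
\]
Hence $zXY=-xZY=yXZ=-zYX$, which means that $zY(2X+1)=0$. Also $4zX^2=-4xXZ=0$. Therefore
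\[
0=4zX^2Y=4zY(X+1)^2=zY\big((2X+1)(2X+3)+1\big)=zY.\qedhere
\]
\end{proof}

\subsection{A normal local complete intersection}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $n:=c-1$. The variety $M$ will be a family of surfaces $\frac12z^2+t_0+t_1x+t_2y=0$, with the Jacobian bracket, over a complete intersection $\Spec\cC$ of dimension $n$ in $\bbF^{2n}$. The tangent space at the origin is a component of the tangent scheme of $\Spec\cC$, and we denote the local ring at its generic point by $\Gamma$. Steps 1 and 2 construct $\Gamma$ and some special elements of $\Gamma[x,y]$. Step 3 defines $\cB$. Steps 4 and 5 use the special elements to produce a non-zero element of $\ker\PBW_\cB$.

\smallskip
\underline{Step 1:} \emph{The ring $\Gamma$.} Let $r:=n-4\geqslant5$. We denote by $q$ the collection of $2n$ variables
\[
u_1,\dots,u_4,\quad v_1,\dots,v_4,\quad a_1,b_1,\dots,a_r,b_r.
\]
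Let $\gamma(v,v'):=v^5+v'^5+v^3v'^3$. This polynomial does not lie in its local Jacobian ideal, a classical feature of singularities which are not quasi-homogeneous \cite{Sai}; we check it below. Put
\begin{align*}
t_0&:=\gamma(v_1,v_2)+\gamma(v_3,v_4),&t_1&:=a_1b_1,&t_2&:=a_2b_2,\\
s_0&:=a_3b_3,&s_1&:=a_4b_4+a_1^7-b_1^7,&s_2&:=a_5b_5,
\end{align*}
and $h_i:=\partial t_0/\partial v_i$. Let $g_1,\dots,g_n$ be the polynomials
\[
u_i^2-h_i\ \ (1\leqslant i\leqslant4),\qquad a_i^7-b_i^7\ \ (2\leqslant i\leqslant r),\qquad g:=s_0t_0+s_1t_1+s_2t_2.
\]
Let $K$ be the field of rational functions over $\bbF$ in the $2n$ differentials $\diff q$, and let $(\cO,\fm)$ be the localization of $K[q]$ at the origin. Define
\[
\fa:=(g_1,\dots,g_n,\diff g_1,\dots,\diff g_n)\subset\cO,\qquad\Gamma:=\cO/\fa.
\]
We claim that $\Gamma$ is an Artinian Gorenstein ring, and that
\begin{equation}\label{eq:Gamma}
\diff t_0=0\quad\text{and}\quad s_0t_0+s_1t_1+s_2t_2=0\quad\text{in }\Gamma.
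\end{equation}

Let $\fn$ be the maximal ideal of the localization $\cO'$ of $K[v_1,v_2]$ at the origin. Let $\fh:=(h_1,h_2)\subset\cO'$, where
\[
h_1=5v_1^4+3v_1^2v_2^3,\qquad h_2=5v_2^4+3v_1^3v_2^2.
\]
The initial forms $5v_1^4,5v_2^4$ form a regular sequence, so $v_1^3v_2^3\notin\fh$. Moreover $\fn^7\subset\fn^3\fh+\fn^8$, so $\fn^7\subset\fn\fh$ by Nakayama's lemma. From $5\gamma-v_1h_1-v_2h_2=-v_1^3v_2^3$ we see that $\gamma=\gamma(v_1,v_2)$ satisfies $\gamma\neq0$ and $\gamma^2=0$ in $Q_0:=\cO'/\fh$.

For $i=1,2$, the relation $\diff(u_i^2-h_i)=0$ reads $u_i=\diff h_i/(2\diff u_i)$. After eliminating $u_i$, the relation $u_i^2=h_i$ becomes $h_i-(\diff h_i)^2/(2\diff u_i)^2=0$. Now $\diff h_i\in(v_i^3)+\fn^4$ and $v_i^6\in\fn^2\fh+\fn^7$. Hence
\[
(\diff h_i)^2\in(v_i^6)+\fn^7\subset\fn\fh,
\]
and by Nakayama's lemma these two relations generate $\fh$. The same holds for $i=3,4$. So the polynomials $u_i^2-h_i$ and their differentials cut out, in the variables $u$ and $v$, the Artinian ring $Q:=Q_0\otimes_KQ_0$. In $Q$ we have
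\[
\diff t_0=\sum h_i\diff v_i=0,\qquad t_0^2=2\gamma\otimes\gamma\neq0,\qquad t_0^3=0.
\]
This proves \eqref{eq:Gamma}.

If $\kappa\in\bbF[a,b]$ is a square-free binary form, then $\kappa$ and $\diff\kappa$ have no common zero over $\overline K$ other than the origin. Indeed, any other zero of $\kappa$ is proportional to a point over $\overline\bbF$. The gradient of $\kappa$ is non-zero at that point, and $\diff a,\diff b$ are linearly independent over $\overline\bbF$. It follows that $a_i$ and $b_i$ are nilpotent in $\Gamma$ for $i\geqslant2$. Modulo the variables already known to be nilpotent, $g$ and $\diff g$ reduce to $\kappa$ and $\diff\kappa$, with $\kappa=a_1b_1(a_1^7-b_1^7)$. So $a_1$ and $b_1$ are nilpotent too. Thus $\Gamma$ is Artinian. It is defined by $2n$ equations in $2n$ variables, so it is a complete intersection and hence Gorenstein.

\smallskip
\underline{Step 2:} \emph{Three elements of $\Gamma[x,y]$.} Put $\phi:=t_0+t_1x+t_2y$. We construct $w_1,w_2,w_3\in\Gamma[x,y]$ such that
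\begin{gather}
\phi\,w_j=0,\qquad\diff t_i\,w_j=0\qquad(0\leqslant i\leqslant2,\ 1\leqslant j\leqslant3),\label{eq:w1}\\
t_1w_1=t_2w_3=0,\qquad t_2w_1=-2t_1w_2,\qquad t_1w_3=-2t_2w_2,\label{eq:w2}\\
s_0t_1t_2\,w_2(0,0)\neq0.\label{eq:w3}
\end{gather}

Let $\overline\Gamma$ be the quotient of $\Gamma$ by the elements $a_i^6$ and $\diff(a_ib_i)$, for $1\leqslant i\leqslant r$. The latter relations say that $b_i=-(\diff b_i/\diff a_i)a_i$. Given these relations and those of $Q$, the elements $a_i^7-b_i^7$ and their differentials vanish. So do all $\diff t_i$ and $\diff s_i$, and hence $\diff g$. Therefore
\[
\overline\Gamma=\Gamma'/g\Gamma',\qquad\text{where}\quad\Gamma':=Q[a_1,\dots,a_r]/(a_1^6,\dots,a_r^6).
\]
In $\Gamma'$, the elements $t_1,t_2,s_0,s_1,s_2$ are $K^\times$-multiples of $a_1^2,\dots,a_5^2$. Together with $t_0$ they generate a subalgebra
\[
D\simeq K[t_0,t_1,t_2,s_0,s_1,s_2]/(t_i^3,s_i^3)_{0\leqslant i\leqslant2}.
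\]
Since $D$ is self-injective, there is a $D$-linear retraction $\Gamma'\to D$. It induces a $K[t,s]$-linear surjection $\Gamma\to\overline\Gamma\to D/gD$, which kills the ideals $\diff t_i\,\Gamma$. As $\Gamma$ is Gorenstein, $\Hom_K(\Gamma,K)\simeq\Gamma$ as $\Gamma$-modules. Dualizing, we obtain a $K[t,s]$-linear injection
\[
\Hom_K(D/gD,K)\hookrightarrow\Gamma,
\]
whose image is annihilated by the $\diff t_i$.

We identify the source with the space of polynomials in six variables $\tau_i,\sigma_i$ $(0\leqslant i\leqslant2)$ which have degree at most two in each variable and are killed by $g$. Here $t_i$ acts as $\partial/\partial\tau_i$ and $s_i$ acts as $\partial/\partial\sigma_i$. Put
\[
\lambda_1:=\tau_1-x\tau_0,\qquad\lambda_2:=\tau_2-y\tau_0,\qquad\rho:=\sigma_0+x\sigma_1+y\sigma_2,
\]
and
\[
w_1:=\lambda_2^2\rho,\qquad w_2:=-\lambda_1\lambda_2\rho,\qquad w_3:=\lambda_1^2\rho.
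\]
The first-order operator $\phi$ kills $\lambda_1$, $\lambda_2$ and $\rho$, so $\phi w_j=0$. Also $g(\lambda_i\lambda_j\rho)=\phi(\lambda_i\lambda_j)=0$. Hence the coefficients of the $w_j$, as polynomials in $x$ and $y$, lie in $\Hom_K(D/gD,K)$, and \eqref{eq:w1} holds. Since $t_i\lambda_j=\delta_{ij}$ for $i,j\in\{1,2\}$, we get \eqref{eq:w2}. Finally, $s_0t_1t_2w_2$ is the constant polynomial $-1$, which gives \eqref{eq:w3}.

\smallskip
\underline{Step 3:} \emph{The Poisson algebra $\cB$.} Choose $e\geqslant3$ such that $\fm^{e-1}\subset\fm\fa$. Let $p_0,\dots,p_n\in\bbF[q]$ be forms of degree $e$. Replace $t_0$ by $t_0+p_0$, and each of the polynomials $g_j$ of Step 1 by $g_j+p_j$. Since $p_j$ and $\diff p_j$ lie in $\fm\fa$, this changes neither $\fa$ nor the classes of $t_0$ and $\diff t_0$ in $\Gamma$. So \eqref{eq:Gamma}--\eqref{eq:w3} remain valid. With these modified polynomials, define
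\[
\cC:=\bbF[q]/(g_1,\dots,g_n),\qquad f:=\tfrac12z^2+\phi,\qquad\cB':=\cC[x,y,z]/(f).
\]
Equip $\cC[x,y,z]$ with the $\cC$-bilinear Jacobian bracket of $f$, given by
\[
\{x,y\}=z,\qquad\{y,z\}=t_1,\qquad\{z,x\}=t_2.
\]
As $f$ is a Casimir, $\cB'$ is a Poisson algebra.

The scheme $\Spec\cB'$ is defined by $n+1=c$ equations in a space of dimension $2n+3$. At each point with $q\neq0$, the forms $p_0,\dots,p_n$ can take arbitrary values. Over the open set $q\neq0$, the total space of the family obtained by varying the $p_j$ is therefore smooth of codimension $c$. By generic smoothness, we can choose the $p_j$ so that $\Spec\cB'$ is smooth of dimension $n+2$ wherever $q\neq0$.

The rest of $\Spec\cB'$ is the plane $\Pi:=\{q=z=0\}$. All irreducible components have dimension at least $n+2$, so $\Pi$ is not one of them, and $\cB'$ is a complete intersection of dimension $n+2=c+1$. All its equations lie in $(q,z)^2$, so the tangent spaces along $\Pi$ have dimension $2c+1$. Thus the singular locus is $\Pi$, which has codimension $c-1$. The embedding codimension is $c$, and the tangent scheme has dimension $2c+3$. By Serre's criterion, $\cB'$ is normal.

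Let $M=\Spec\cB$ be the connected component of $\Spec\cB'$ which contains $\Pi$. Then $\cB$ is a normal domain, and it is a Poisson algebra because it is a localization of $\cB'$. It has all the geometric properties stated in the theorem.

\smallskip
\underline{Step 4:} \emph{A relation in $U(\cB)$.} The ring $\Gamma$ is the localization of
\[
\Lambda:=\Sym_\cC\Omega(\cC)=\bbF[q,\diff q]/(g_j,\diff g_j)_{1\leqslant j\leqslant n}
\]
at the prime ideal $(q)$. After multiplying the $w_j$ by a suitable element outside this prime, we may assume that they lie in $\Lambda[x,y]$ and satisfy \eqref{eq:w1} and \eqref{eq:w2} there, while \eqref{eq:w3} still holds in $\Gamma$. The equations are homogeneous for the grading of $\Lambda$. Passing to homogeneous components, we may also assume that $w_1,w_2,w_3$ are homogeneous of the same degree $\ell$.

The elements of $\cC$ are Casimirs, so $\diff a\mapsto\beta(a)$ defines a morphism from $\Lambda$ to the center of $U(\cB)$. It extends to $\Lambda[x,y,z]$, and we use the same names for the images. In $U(\cB)$ we have $z^2=-2\phi$ and
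\begin{gather*}
[X,Y]=Z,\qquad[Y,Z]=\diff t_1,\qquad[Z,X]=\diff t_2,\\
0=\beta(f)=t_1X+t_2Y+zZ+\diff t_0+x\,\diff t_1+y\,\diff t_2.
\end{gather*}
The $\diff t_i$ are central and annihilate the $w_j$. So $Z$ can be moved past $X$ and $Y$ in any product which has a left factor $w_j$. Moreover,
\begin{equation}\label{eq:key}
w_j(t_1X+t_2Y)=-w_jzZ,\qquad zw_j(t_1X+t_2Y)=2\phi w_jZ=0.
\end{equation}
Multiply the second identity on the right by $X^2$, $XY+YX$ and $Y^2$, for $j=1,2,3$ respectively, and add the results. Using \eqref{eq:w2}, we get
\begin{align*}
0&=zt_1w_2\,(X^2Y+XYX-2YX^2)+zt_2w_2\,(YXY+Y^2X-2XY^2)\\
&=3w_2zZ\,(t_1X-t_2Y).
\end{align*}
By \eqref{eq:w2}, $t_1^2w_2=t_2^2w_2=0$. The first identity in \eqref{eq:key} now gives
\[
0=w_2(t_1X+t_2Y)(t_1X-t_2Y)=-t_1t_2w_2[X,Y]=-t_1t_2w_2Z.
\]
Hence $\zeta:=t_1t_2w_2\,\diff z\in\Sym^{\ell+1}_\cB\Omega(\cB)$ lies in the kernel of $\PBW_\cB$.

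\smallskip
\underline{Step 5:} \emph{The element $\zeta$ is not zero.} Consider the commutative algebra
\[
G:=\Gamma[z,\diff x,\diff y,\diff z]/(z^2+2t_0,\ t_1\diff x+t_2\diff y+z\,\diff z).
\]
Since $\diff t_0=0$ in $\Gamma$, setting $x=y=0$ defines a morphism $\Sym_{\cB'}\Omega(\cB')\to G$. The ring $\Gamma[z]/(z^2+2t_0)$ is local, and its closed point maps to the origin, which lies in $\Pi$. So this morphism factors through $\Sym_\cB\Omega(\cB)$.

Grade $G$ by the degree in $\diff x,\diff y,\diff z$. Its part of degree one is the $\Gamma$-module with generators $\diff x,\diff y,\diff z,z\diff x,z\diff y,z\diff z$ and the two relations
\[
t_1\diff x+t_2\diff y+z\diff z=0,\qquad t_1z\diff x+t_2z\diff y-2t_0\diff z=0.
\]
By \eqref{eq:Gamma}, there is a $\Gamma$-linear form on this module such that
\[
\diff z\mapsto s_0,\qquad z\diff x\mapsto-2s_1,\qquad z\diff y\mapsto-2s_2,
\]
and which vanishes on the other three generators. Its value on the image of $\zeta$ is $s_0t_1t_2w_2(0,0)$, which is non-zero by \eqref{eq:w3}. Therefore $\zeta\neq0$, and $\cB$ does not satisfy the PBW theorem.
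\end{proof}

\begin{remark}
Steps 4 and 5 apply also to $\Gamma[x,y,z]/(f)$, viewed as a Poisson algebra over the base ring $R=\Gamma$; in that case all $\diff t_i$ are zero and $\ell=0$. This is a Poisson hypersurface of a polynomial Poisson algebra, and it does not satisfy the PBW theorem. So the hypothesis in Theorem \ref{thm:main}(a) that $\cA$ is normal or $\cB$ is reduced cannot be omitted.
\end{remark}

\end{document}
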